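\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathrm{id}}

\title{Ruling polynomials of algebraic links are not log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the coefficients of the ruling polynomial for the link of a plane curve singularity with many smooth branches of bounded contact. These coefficients are the BPS invariants of the singularity and the multiplicities of its Severi strata. For $n$ branches, their growth passes through three regimes, with transitions near the $n^{2/3}$-th and the $n$-th coefficient. The middle regime is incompatible with log-concavity. This disproves the log-concavity conjecture of Su, Xie and Yu, already for $n$ lines through a point. We also show that its Legendrian version fails for a braid on four strands, and that for positive braid knots it can fail at any number of places by arbitrarily large factors.
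\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Normal rulings are decompositions of the front of a Legendrian link into discs, due to Chekanov--Pushkar \cite{CP} and Fuchs \cite{Fuchs}. Counting them by their switches gives the ruling polynomial. This polynomial computes the number of augmentations of the Chekanov--Eliashberg algebra over finite fields \cite{HR}, and its ungraded and $2$-graded versions are extreme coefficients of the Kauffman and HOMFLY-PT polynomials \cite{Rutherford}. An, Bae and K\'alm\'an \cite{ABK} extended it to bordered Legendrian graphs, in a way compatible with concatenation.

For the rainbow closure $\Lambda_\beta$ of a positive braid $\beta$, all graded versions of the ruling polynomial agree. If $\Lambda_\beta$ has $c$ components, we write
\[
z^cR_{\Lambda_\beta}(z)=\sum_{j\ge0}r_j\,z^{2j}.
\]
When $\beta$ comes from a plane curve singularity, the integers $r_j$ also have a meaning in enumerative geometry. By Maulik's proof \cite{Maulik} of the Oblomkov--Shende conjecture \cite{OS}, they are the local BPS invariants defined by the Hilbert schemes of points of the singularity; see \cite{PT,STZ}. Shende \cite{Shende} identified these invariants with the multiplicities of the Severi strata in a versal deformation.

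It is natural to ask what shape the sequence $(r_j)$ can have. For general Legendrian links nothing can be said, since Capovilla-Searle and Pan \cite{CSP} realized every polynomial in $z^2$ with non-negative integer coefficients as a normalized graded ruling polynomial. In contrast, Su, Xie and Yu \cite{SXY} conjectured that the BPS invariants of every plane curve singularity are log-concave:
\begin{equation}\label{eq:LC}
r_j^2\ge r_{j-1}r_{j+1}\qquad\text{for all }j\ge1.
\end{equation}
They extended the conjecture to all rainbow closures, and they proved it for torus knots and for ADE singularities. Questions of this kind about the HOMFLY-PT polynomial of positive braids go back to Ito \cite{Ito}.

In this article we compute the order of magnitude of the $r_j$ for singularities with many smooth branches. Put
\[
f(\alpha)=\begin{cases}
1-\alpha/2 & 0<\alpha\le 2/3,\\
\alpha & 2/3\le\alpha\le1,\\
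2-\alpha & 1\le\alpha<2.
\end{cases}
\]

\begin{bigtheorem}[Theorem~\ref{thm:growth} and Corollary~\ref{cor:failure}]\label{thm:A}
Fix $k\ge1$ and $0<\alpha<2$. Consider plane curve germs with $n$ smooth branches, any two of which have intersection number at most $k$. If $n\to\infty$ and $\log j/\log n\to\alpha$, then
\[
r_j^{1/(2j)}=n^{f(\alpha)+o(1)},
\]
uniformly over all such germs. Consequently, \eqref{eq:LC} fails for every such germ once $n$ is large, and the number of indices at which it fails tends to infinity with $n$.
\end{bigtheorem}

For these germs $r_0=1$, so log-concavity would make $r_j^{1/(2j)}$ non-increasing. The theorem says that this quantity drops to about $n^{2/3}$ and then climbs back to about $n$. The case $k=1$ is the ordinary $n$-fold point, whose link is the torus link $T(n,n)$.

The reason is a competition between two kinds of rulings. In the first kind, many disjoint pairs of strands each switch twice. In the second, all switches take place inside one cluster of strands. The first kind dominates for small $j$, and the second overtakes it near $j=n^{2/3}$. The main step is to show that there is no third kind which is more numerous than both.

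The links in Theorem~\ref{thm:A} have many components. A different mechanism produces counterexamples to the Legendrian conjecture with few strands, or with one component.

\begin{bigtheorem}[Example~\ref{ex:four} and Theorem~\ref{thm:knots}]\label{thm:B}
Inequality \eqref{eq:LC} fails for the rainbow closure of a positive braid on four strands. For all $t\ge1$ and $M>0$ there is a positive braid knot with
\[
r_{j-1}r_{j+1}>M\,r_j^2\qquad\text{for }j=1,3,\dots,2t-1.
\]
\end{bigtheorem}

These examples rest on the appearance of independence polynomials of trees in point counts and link polynomials \cite{LS,GL}, and on an idea of Kadrawi and Levit \cite{KL} for making such polynomials fail to be log-concave. We do not settle the conjecture for irreducible singularities; see Question~\ref{q:unibranch}.

The paper is organized as follows. Section~2 describes the rulings of a rainbow closure as walks in the symmetric group, and fixes a convenient braid word for our singularities. In Section~3 we construct the two kinds of rulings, state the upper bound, and deduce the growth formula. Section~4 contains the counterexamples. The upper bound is proved in Section~5.

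\section{Rainbow closures}

\subsection{Rulings and walks}
Let $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ be a positive braid word on $n$ strands. We draw it as a bordered Legendrian front without cusps, with positions numbered from top to bottom. The \emph{rainbow closure} $\Lambda_\beta$ joins its left and right ends by $n$ nested arcs above the braid. It has $n$ left cusps, $n$ right cusps, and no new crossings.

A normal ruling decomposes this front into $n$ \emph{eyes}, each bounded by two paths from a left cusp to a right cusp. A crossing at which two paths touch, instead of passing through each other, is a \emph{switch}. The two eyes meeting at a switch must be nested or disjoint near it. With the convention of \cite{ABK}, the ruling polynomial is
\[
R_{\Lambda_\beta}(z)=\sum_{\text{rulings}}z^{\#\text{switches}-n}.
\]
There is a Maslov potential for which every crossing has degree zero, so the grading puts no restriction on the switches. The polynomial is invariant under Legendrian isotopy \cite{CP}. In particular, it depends only on the braid and not on the positive word that represents it.

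We write a permutation $u\in S_n$ as the list $u(1),\dots,u(n)$.

\begin{definition}
A \emph{walk} along $\beta$ starts at $\id$ and reads the letters from left to right. If the current permutation is $u$, a letter $\sigma_i$ is an \emph{ascent} when $u(i)<u(i+1)$, and a \emph{descent} otherwise. At any letter the walk may \emph{pass}, which exchanges the entries in positions $i$ and $i+1$. At an ascent it may instead \emph{switch}, which leaves $u$ unchanged. The walk is \emph{closed} if it ends at $\id$. We put
\[
Z_\beta(z)=\sum_{\text{closed walks}}z^{\#\text{switches}}.
\]
\end{definition}

Closed walks are a form of Deodhar's distinguished subexpressions \cite{Deodhar}. Their relation to rulings is well known; compare \cite{Kalman,STZ}.

\begin{lemma}\label{lem:walks}
Normal rulings of $\Lambda_\beta$ correspond bijectively to closed walks along $\beta$, with the same switches. Hence $Z_\beta(z)=z^nR_{\Lambda_\beta}(z)$.
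\end{lemma}

\begin{proof}
The upper path of each eye runs along one of the closing arcs. Number the eyes $1,\dots,n$ starting from the innermost arc, and let $u(i)$ be the eye whose lower path occupies position $i$. Two eyes that meet at a crossing $\sigma_i$ are never disjoint there, and they are nested exactly when $u(i)<u(i+1)$. The eyes close up at the right cusps exactly when the final permutation is $\id$.
\end{proof}

There is a second way to record a walk. Label the \emph{strands} of the braid by their left endpoints, and let $\eta(a)$ be the eye whose lower path currently runs along strand $a$. Initially $\eta=\id$. A pass does not change $\eta$, while a switch at a crossing of strands $a$ and $b$ exchanges $\eta(a)$ and $\eta(b)$. So the switches of a closed walk give a product of transpositions which has $c$ cycles, where $c$ is the number of components of $\Lambda_\beta$. Their number is therefore $n-c+2j$ for some integer $j\ge0$, and
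\begin{equation}\label{eq:rj}
Z_\beta(z)=\sum_{j\ge0}r_j(\beta)\,z^{\,n-c+2j}.
\end{equation}

\subsection{Pure braids}
If $\beta$ is pure, then $r_j(\beta)$ counts the closed walks with $2j$ switches, and $r_0(\beta)=1$. A walk along a pure braid is closed exactly when $\eta$ returns to $\id$.

For an interval $I=[a,b]$ of positions, let $\Delta_I^2$ be the full twist on $I$, and abbreviate $\Delta^2_{[1,m]}$ to $\Delta_m^2$. Put
\[
Y_I=\sigma_{b-1}\cdots\sigma_a\,\sigma_a\cdots\sigma_{b-1}.
\]
In $Y_I$ the strand $b$ crosses every other strand of $I$ twice, and there are no further crossings. The braid $Y_I$ commutes with all braids on $I\setminus\{b\}$, and $\Delta_I^2=Y_I\Delta^2_{I\setminus\{b\}}$.

\begin{lemma}\label{lem:product}
For pure positive braids $\beta,\gamma$ on $n$ strands,
\[
r_{i+j}(\beta\gamma)\ge r_i(\beta)\,r_j(\gamma).
\]
Moreover, $r_j(\Delta_I^2)\ge1$ for $0\le j\le\binom{|I|}{2}$.
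\end{lemma}

\begin{proof}
The first claim follows by concatenating closed walks. For $0\le t\le|I|-1$, we obtain a closed walk along $Y_I$ by switching at the first $t$ and the last $t$ letters, and passing at the palindrome between them. The second claim now follows from the first, by induction on $|I|$.
\end{proof}

\subsection{Plane curve singularities}
Let $C$ be a reduced plane curve germ with $c$ branches and delta invariant $\delta$, and let $C^{[l]}_0$ be the Hilbert scheme of its subschemes of length $l$ supported at the origin. The \emph{BPS invariants} $n_0,\dots,n_\delta$ are defined by
\[
\sum_{l\ge0}\chi\bigl(C_0^{[l]}\bigr)q^l=\sum_{j=0}^{\delta}n_j\,q^{\delta-j}(1-q)^{2j-c}.
\]
The link of $C$ is the closure of a positive braid $\beta$. Maulik's theorem \cite{Maulik} expresses the left side through the extreme coefficient of the HOMFLY-PT polynomial of this link, and Rutherford's theorem \cite{Rutherford} identifies that coefficient with the ruling polynomial. Together they give
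\begin{equation}\label{eq:BPS}
n_j=r_j(\beta)\qquad\text{for all }j,
\end{equation}
as explained in \cite[Section~1]{STZ} and \cite{SXY}.

\begin{definition}
The germ $C$ has \emph{type $(n,k)$} if it consists of $n\ge2$ smooth branches, and the intersection number $\kappa_{ab}$ of any two distinct branches $a,b$ is at most $k$.
\end{definition}

For such a germ we may choose coordinates in which the branches are graphs $y=\varphi_a(x)$. Then $\kappa_{ab}$ is the order of vanishing of $\varphi_a-\varphi_b$. For $t\ge1$, let $\mathcal P_t$ be the partition of the branches in which $a$ and $b$ lie in the same part when $\kappa_{ab}\ge t$. These partitions refine one another, so we can number the branches in such a way that all parts are intervals. The link of $C$ is the closure of the pure braid
\begin{equation}\label{eq:betaC}
\beta_C=\prod_{t=1}^{k}\ \prod_{I\in\mathcal P_t}\Delta_I^2 .
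\end{equation}
The factors commute, since any two of the intervals are nested or disjoint. Strands $a$ and $b$ cross $2\kappa_{ab}$ times, and $\mathcal P_1$ contributes the factor $\Delta_n^2$. Since $\delta=\sum_{a<b}\kappa_{ab}$, Lemma~\ref{lem:product} shows that $r_j(\beta_C)>0$ for $0\le j\le\delta$.

Define the \emph{stage} of a crossing between strands $a<b$ to be $b$.

\begin{lemma}\label{lem:staged}
The braid $\beta_C$ is represented by a positive word along which the stages of the crossings are weakly decreasing.
\end{lemma}

\begin{proof}
Let $I_1\subseteq\dots\subseteq I_s$ be the intervals in \eqref{eq:betaC} that contain $n$, and put $I_t'=I_t\setminus\{n\}$. The braid $\Delta^2_{I'_t}$ commutes with $Y_{I_{t'}}$ for $t'\ge t$. Therefore
\[
\Delta_{I_1}^2\cdots\Delta_{I_s}^2=Y_{I_1}\cdots Y_{I_s}\;\Delta^2_{I_1'}\cdots\Delta^2_{I_s'}.
\]
All crossings of $Y_{I_1}\cdots Y_{I_s}$ have stage $n$. The rest of $\beta_C$ is a product of full twists on nested or disjoint subintervals of $[1,n-1]$, and we continue by induction.
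\end{proof}

\section{Rulings for algebraic links}

Throughout this section $C$ has type $(n,k)$, and $r_j=r_j(\beta_C)$. Since $\beta_C$ is $\Delta_n^2$ times a pure positive braid, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:mono}
r_j\ge r_j(\Delta_n^2).
\end{equation}

\subsection{Two families of rulings}
In the first family the switches come in disjoint pairs.

\begin{proposition}\label{prop:pairs}
If $1\le j\le n/4$, then $r_j\ge\bigl(n/(3\sqrt j)\bigr)^{2j}$.
\end{proposition}

\begin{proof}
Any two strands of $\Delta_n^2$ cross exactly twice. Choose $j$ disjoint pairs of strands, switch at both crossings of each pair, and pass everywhere else.

Let $a<b$ be one of the pairs. At their first crossing, strand $a$ arrives above strand $b$, and they carry the eyes $a$ and $b$ respectively. At their second crossing, strand $b$ arrives above strand $a$, and they again carry the eyes $a$ and $b$ respectively. Both crossings are thus ascents, and afterwards the two eyes are back on their own strands. So we have defined a closed walk. By \eqref{eq:mono},
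\[
r_j\ge\frac{n!}{(n-2j)!\,j!\,2^j}\ge\frac{(n/2)^{2j}}{(2j)^j}=\Bigl(\frac{n^2}{8j}\Bigr)^{j}.\qedhere
\]
\end{proof}

In the second family, almost all switches lie in a cluster of $L$ strands. We choose them freely in the first half of a full twist, and use the second half to close the walk.

\begin{lemma}\label{lem:cluster}
Let $L\ge2$, let $N=\binom L2$, and let $0\le p\le N/2$. Then $\Delta_L^2$ has at least $\binom{\lceil N/2\rceil}{p}$ closed walks whose number of switches lies in $[p,\,p+L-1]$.
\end{lemma}

\begin{proof}
Represent $\Delta_L^2$ by two copies of the word
\[
\Delta_L=(\sigma_1\sigma_2\cdots\sigma_{L-1})(\sigma_1\cdots\sigma_{L-2})\cdots(\sigma_1),
\]
which has $N$ letters. Along any walk, the number of inversions of $u$ drops by one at each descent and rises by at most one at each ascent. It starts at zero, so every walk meets at least $\lceil N/2\rceil$ ascents in the first copy.

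Given a $p$-element subset $P\subseteq\{1,\dots,\lceil N/2\rceil\}$, we walk along the first copy and switch at the $t$-th ascent exactly when $t\in P$. This walk has $p$ switches, and different subsets give different walks.

It remains to close each of them with at most $L-1$ further switches. In the factor $\sigma_1\cdots\sigma_{L-1}$ of the second copy we pass at every letter, with one exception: if we reach a letter $\sigma_i$ with $u(i+1)=L$, then we switch there. This letter is an ascent, because $L$ is the largest entry. The exception occurs at most once, since the remaining passes carry the entry $L$ to position $L$. If it never occurs, then $L$ started in position $1$, and the passes again carry it to position $L$.

The next factor puts $L-1$ in place in the same way, and so on. There are $L-1$ factors, and each uses at most one switch.
\end{proof}

\begin{proposition}\label{prop:cluster}
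Let $2\le L\le n/2$, and put $N=\binom L2$ and $p=2j-L+1$. If $1\le p\le N/2$, then
\[
r_j\ge\frac1L\Bigl(\frac{N}{2p}\Bigr)^{p}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cluster}, there is an integer $i$ with $p\le2i\le2j$ and
\[
r_i(\Delta_L^2)\ge\frac1L\binom{\lceil N/2\rceil}{p}\ge\frac1L\Bigl(\frac{N}{2p}\Bigr)^p.
\]
The full twist $\Delta_n^2$ is the product of $\Delta^2_{[1,L]}$, $\Delta^2_{[L+1,n]}$ and a pure positive braid. Also $0\le j-i\le(L-1)/2\le\binom{n-L}2$. Lemma~\ref{lem:product} and \eqref{eq:mono} now give
\[
r_j\ge r_i\bigl(\Delta^2_{[1,L]}\bigr)\,r_{j-i}\bigl(\Delta^2_{[L+1,n]}\bigr)\ge r_i(\Delta_L^2).\qedhere
\]
\end{proof}

\subsection{The growth of the coefficients}
A walk is determined by its set of switches, and $\beta_C$ has fewer than $kn^2$ crossings. Hence, for $j\ge1$,
\begin{equation}\label{eq:trivial}
r_j\le\binom{kn^2}{2j}\le\Bigl(\frac{2kn^2}{j}\Bigr)^{2j}.
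\end{equation}
When $j$ is much smaller than $n$, a far better bound holds. We postpone its proof to Section~\ref{sec:upper}.

\begin{theorem}[Upper bound]\label{thm:upper}
For every germ of type $(n,k)$ and every $j\ge1$,
\[
r_j^{1/(2j)}\le1000\,k\,\max\Bigl\{\,j,\ \frac n{\sqrt j}\,\Bigr\}.
\]
\end{theorem}

\begin{theorem}\label{thm:growth}
Fix $k\ge1$ and $0<\alpha<2$. Let $n\to\infty$, and let $j=j(n)$ satisfy $\log j/\log n\to\alpha$. Then, uniformly over germs of type $(n,k)$,
\[
\frac{\log r_j}{2j\log n}\longrightarrow f(\alpha).
\]
\end{theorem}

\begin{proof}
For $\alpha\le1$ we have $f(\alpha)=\max\{\alpha,1-\alpha/2\}$, so Theorem~\ref{thm:upper} bounds the upper limit by $f(\alpha)$. For $\alpha\ge1$ the same follows from \eqref{eq:trivial}.

For $\alpha\le2/3$, the matching lower bound is Proposition~\ref{prop:pairs}. For $\alpha\ge2/3$, we apply Proposition~\ref{prop:cluster} with
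\[
L=\Bigl\lfloor\frac{\min\{j,n\}}{\log n}\Bigr\rfloor .
\]
Then $L=o(j)$, so $p=(2+o(1))j$, and
\[
\frac N{2p}=n^{2\min\{\alpha,1\}-\alpha+o(1)}=n^{f(\alpha)+o(1)}.
\]
In particular, the hypotheses of that proposition hold for large $n$. It gives $\log r_j\ge(2f(\alpha)+o(1))\,j\log n$. All the bounds used depend only on $n$, $k$ and $j$.
\end{proof}

\section{Applications}

\subsection{BPS invariants and Severi strata}

\begin{corollary}\label{cor:failure}
Fix $k\ge1$ and $2/3\le\alpha_1<\alpha_3\le1$. For all sufficiently large $n$, the BPS invariants of every germ of type $(n,k)$ satisfy
\[
0<n_j^2<n_{j-1}n_{j+1}
\]
for some $j$ with $n^{\alpha_1}<j<n^{\alpha_3}$. In particular, the number of indices at which log-concavity fails tends to infinity with $n$.
\end{corollary}

\begin{proof}
By \eqref{eq:BPS} we have $n_j=r_j$, and these numbers are positive for $j\le\binom n2$. Choose $\alpha_2$ strictly between $\alpha_1$ and $\alpha_3$, and put $j_t=\lfloor n^{\alpha_t}\rfloor$. Theorem~\ref{thm:growth} gives $\log r_{j_t}=(2\alpha_t+o(1))\,j_t\log n$. Since $j_1=o(j_2)$ and $j_2=o(j_3)$,
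\[
\frac{\log r_{j_2}-\log r_{j_1}}{j_2-j_1}=(2\alpha_2+o(1))\log n,\qquad
\frac{\log r_{j_3}-\log r_{j_2}}{j_3-j_2}=(2\alpha_3+o(1))\log n.
\]
For large $n$ the second slope exceeds the first. So $\log r_j$ is not concave on $[j_1,j_3]$, which proves the first assertion. The second follows by applying the first to any fixed number of disjoint subintervals of $[2/3,1]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{example}
The estimates are effective. Consider the ordinary $n$-fold point with $n=10^{21}$. At $j=10^{14}$, Theorem~\ref{thm:upper} gives $r_j^{1/(2j)}\le10^{17}$.

Now take $j=5n$ and $L=n/2$ in Proposition~\ref{prop:cluster}. Then $9.5n\le p\le10n$ and $N/(2p)\ge n/170$, so
\[
r_j^{1/(2j)}\ge(n/170)^{0.95}\,n^{-1/(10n)}>10^{17.8}.
\]
Thus $r_j^{1/(2j)}$ is not non-increasing. We have made no attempt to optimize the constants.
\end{example}

The failure is also visible on irreducible projective curves. Let $G_n$ and $G_{n+1}$ be coprime binary forms of degrees $n$ and $n+1$, with $G_n$ square-free. The projective closure $X$ of the curve $G_n+G_{n+1}=0$ is integral and rational. Its only singularity is an ordinary $n$-fold point.

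Shende's theorem \cite{Shende} states that, in a locally versal family containing such a curve, the locus of curves of geometric genus at most $j$ has multiplicity $n_j$ at $X$. We obtain the following.

\begin{corollary}
For all sufficiently large $n$, the multiplicities of the Severi strata at the integral plane curve $X$ do not form a log-concave sequence.
\end{corollary}

\subsection{Positive braid knots}
Define polynomials $F_a=F_a(z)$ by $F_{-1}=0$, $F_0=1$ and $F_a=zF_{a-1}+F_{a-2}$. Then, for $a\ge1$,
\begin{equation}\label{eq:F}
\begin{pmatrix}z&1\\1&0\end{pmatrix}^{a}=\begin{pmatrix}F_a&F_{a-1}\\F_{a-1}&F_{a-2}\end{pmatrix},
\qquad
F_a=\sum_{s\equiv a\ (\mathrm{mod}\ 2)}\binom{(a+s)/2}{s}z^s .
\end{equation}
The matrix on the left is the transfer matrix for walks along a block $\sigma_i^a$. Its first index stands for the state with $u(i)<u(i+1)$, and its second for the state in which these two entries are exchanged.

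Given positive integers $a_i,b_i$ for $1\le i\le n-1$, consider the braid
\begin{equation}\label{eq:layers}
\beta=\Bigl(\prod_{i\text{ odd}}\sigma_i^{a_i}\Bigr)\Bigl(\prod_{i\text{ even}}\sigma_i^{a_i}\Bigr)
\Bigl(\prod_{i\text{ odd}}\sigma_i^{b_i}\Bigr)\Bigl(\prod_{i\text{ even}}\sigma_i^{b_i}\Bigr).
\end{equation}
We call its four bracketed factors \emph{layers}.

\begin{lemma}\label{lem:layers}
For the braid \eqref{eq:layers},
\[
Z_\beta=\sum_I\ \prod_{i\in I}F_{a_i-1}F_{b_i-1}\prod_{i\notin I}F_{a_i}F_{b_i},
\]
where $I$ runs over the subsets of $\{1,\dots,n-1\}$ that contain no two consecutive integers.
\end{lemma}

\begin{proof}
For a set $A$ of indices of equal parity, let $s_A$ be the product of the commuting transpositions $s_i=(i\ \,i+1)$ with $i\in A$. A walk multiplies the current permutation by $s_A$, $s_B$, $s_{A'}$ and $s_{B'}$ in the four layers, where $A,A'$ consist of odd indices and $B,B'$ of even ones.

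It is closed exactly when $s_As_B=s_{B'}s_{A'}$. Both sides are reduced words without repeated letters, and two such words for one permutation differ only by commutations. So the walk is closed exactly when $A=A'$, $B=B'$, and $I=A\cup B$ contains no two consecutive integers.

Fix such a set $I$. At the start of each block $\sigma_i^{a_i}$ or $\sigma_i^{b_i}$, the permutation is a product of commuting simple transpositions. The first letter of the block is a descent exactly when $s_i$ is one of them. By \eqref{eq:F}, the two blocks of index $i$ contribute $F_{a_i-1}F_{b_i-1}$ if $i\in I$, and $F_{a_i}F_{b_i}$ otherwise.
\end{proof}

\begin{remark}
The formula is the independence polynomial of a tree, written in reverse. The tree has a spine of $n-1$ vertices, and legs of lengths $a_i-1$ and $b_i-1$ at the $i$-th one; compare \cite{LS,GL}. As in the trees of \cite{KL}, we will arrange that giving up two vertices of a maximum independent set creates many more choices than giving up one.
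\end{remark}

\begin{example}\label{ex:four}
For $K\ge2$, let
\[
\beta=\sigma_1^{2K-1}\sigma_3^{2K-1}\,\sigma_2^{2K}\,\sigma_1^{2K-1}\sigma_3^{2K-1}\,\sigma_2 .
\]
Its closure has three components, so $n-c=1$. By \eqref{eq:F} we have $F_{2K-1}^2+F_{2K-2}^2=F_{4K-2}$, and Lemma~\ref{lem:layers} gives
\[
Z_\beta=z\,F_{2K}F_{4K-2}^2+F_{2K-1}^5 .
\]
Since $F_{2K-1}=Kz+\cdots$, we read off
\[
r_0=1,\qquad r_1=\binom{K+1}2+2\binom{2K}2,\qquad r_2\ge K^5 .
\]
For $K=21$ this gives $r_1^2=1953^2=3814209$, whereas $r_0r_2\ge21^5=4084101$.
\end{example}

\begin{theorem}\label{thm:knots}
For all $t\ge1$ and $M>0$, there is a positive braid on $7t+1$ strands whose closure is a knot and which satisfies $r_{j-1}r_{j+1}>Mr_j^2$ for $j=1,3,\dots,2t-1$.
\end{theorem}

\begin{proof}
Let $\beta_K$ be the braid \eqref{eq:layers} on eight strands with
\[
(a_i,b_i)=\begin{cases}(2K,\,1)& i=1,4,7,\\ (2K-1,\,2K-1)& i=2,3,5,6.\end{cases}
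\]
Its underlying permutation is given by the word $s_3s_5\cdot s_2s_6\cdot s_1s_3s_5s_7\cdot s_2s_4s_6$. Following the strands from left to right gives the cycle $(1\ 3\ 2\ 5\ 8\ 6\ 7\ 4)$. So the closure is a knot, and $r_j(\beta_K)$ is the coefficient of $z^{7+2j}$ in $Z_{\beta_K}$.

We write $x\asymp y$ if $x/y$ stays between two positive constants as $K\to\infty$, with all other parameters fixed. Let $a\in\{2K-2,2K-1,2K\}$. By \eqref{eq:F}, the coefficient of $z^s$ in $F_a$ is $\asymp K^s$ when $s\equiv a\pmod 2$, and it is zero otherwise. We apply this to the terms in Lemma~\ref{lem:layers}.

\begin{enumerate}
\item The only admissible set containing $1$, $4$ and $7$ is $I=\{1,4,7\}$. It contributes $F_{2K-1}^{11}$. The coefficient of $z^{7+2j}$ in this term is zero for $j\le1$, and is $\asymp K^{7+2j}$ for $j\ge2$.
\item Every other term contains the factor $F_1=z$ at least once. Its coefficient of $z^{7+2j}$ is therefore $O(K^{6+2j})$.
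\item The set $I=\{1,3,5,7\}$ contributes $zF_{2K}F_{2K-2}^4F_{2K-1}^6$. Its coefficient of $z^{7+2j}$ is $\asymp K^{6+2j}$ for every $j\ge0$.
\end{enumerate}
All coefficients are non-negative, so
\begin{equation}\label{eq:oneknot}
r_j(\beta_K)\asymp K^{6+2j+\min\{1,\lfloor j/2\rfloor\}} .
\end{equation}

Now let $\beta$ be the product of $t$ copies of $\beta_K$, the $m$-th of which is written in the generators $\sigma_{7m-6},\dots,\sigma_{7m}$. Its closure is the connected sum of $t$ copies of the previous knot. The copies use disjoint sets of generators, so a walk along $\beta$ is closed exactly when it returns to $\id$ after each copy. Hence $Z_\beta=Z_{\beta_K}^t$, and \eqref{eq:oneknot} gives
\[
r_j(\beta)\asymp K^{6t+2j+\min\{t,\lfloor j/2\rfloor\}} .
\]
For odd $j<2t$ it follows that $r_{j-1}r_{j+1}/r_j^2\asymp K$. It remains to take $K$ large.
\end{proof}

This proves Theorem~\ref{thm:B}. Our algebraic examples have many branches, and we do not claim that our knots are algebraic. The following case of the conjecture therefore remains open.

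\begin{question}\label{q:unibranch}
Are the BPS invariants of every irreducible plane curve singularity log-concave?
\end{question}

\section{Proof of the upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. The idea is that the last switch on a strand has to return that strand's own eye to it. In a word ordered by stages, this leaves almost no choice for where that switch can be.

Fix a word for $\beta_C$ as in Lemma~\ref{lem:staged}, and put $p=2j$. Let $J$ be the set of switches of a closed walk with $p$ switches, ordered from left to right. Recall that $\eta$ starts and ends at $\id$, and that an element of $J$ between strands $a$ and $b$ exchanges $\eta(a)$ and $\eta(b)$.

Let $S$ be the set of strands that meet $J$, and put $m=|S|$. A strand that met $J$ only once would end with the wrong eye. So each strand of $S$ meets $J$ at least twice, and hence
\[
m\le p.
\]
Call an element of $J$ \emph{final for $a$} if it is the last element of $J$ on strand $a$, and \emph{final} if it is final for some strand. Each strand of $S$ has one final element, and each element is final for at most two strands. The number $g$ of final elements therefore satisfies
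\[
m/2\le g\le m.
\]

We record the following data about $J$:
\begin{enumerate}
\item the set $S$;
\item the word of length $p$ that tells which elements of $J$ are final;
\item the set of non-final elements of $J$;
\item the multiset of stages of the final elements;
\item for each final element, in order, one bit and one number in $\{1,\dots,2k\}$.
\end{enumerate}
In (5), suppose that the element is a crossing of the strands $a<b$. The bit says whether it is final for $a$. The number says which of the crossings of $a$ and $b$ it is, counted from the left.

\begin{lemma}\label{lem:decode}
The data \textup{(1)--(5)} determine $J$.
\end{lemma}

\begin{proof}
We recover the elements of $J$ from left to right. Suppose that an initial segment is known, so that the current value of $\eta$ is known. By (2) we know whether the next element is final. If it is not, then it is the next unused element in (3).

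Suppose that it is final, and that it is a crossing of the strands $a<b$. Stages decrease weakly along the word, so its stage $b$ is the largest unused entry in (4). The bit tells us which of the following two cases occurs.

If the element is final for $a$, then strand $a$ carries the eye $a$ immediately after it. So strand $b$ carried that eye immediately before it, and $a=\eta(b)$.

Otherwise the element is final for $b$, and strand $b$ carries the eye $b$ immediately after it. So strand $a$ carried that eye immediately before it, and $a=\eta^{-1}(b)$.

In both cases $a$ is determined. The number in (5) then identifies the crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We count the possible data for a fixed value of $m$. We use twice the inequality $p^s/s!\le e^p$, which holds for all $s\ge0$.

The number of choices for (1) is
\[
\binom nm\le\frac{n^m}{m!}\le e^p\Bigl(\frac np\Bigr)^m .
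\]
There are at most $2^p$ choices for (2), and each of them determines $g$.

There are at most $km^2\le kp^2$ crossings among the strands of $S$. So the number of choices for (3) is at most
\[
\frac{(kp^2)^{p-g}}{(p-g)!}\le e^p\,(kp)^{p-g}.
\]
The stages lie in $S$, so the number of choices for (4) is at most $\binom{m+g-1}{g}\le4^p$. For (5) there are at most $(4k)^g\le4^pk^g$ choices.

We multiply these bounds and use $g\ge m/2$. By Lemma~\ref{lem:decode}, the number of closed walks with the given value of $m$ is at most
\[
(32e^2k)^p\,p^{\,p-m/2}\Bigl(\frac np\Bigr)^m=(32e^2kp)^p\Bigl(\frac n{p^{3/2}}\Bigr)^m .
\]
As a function of $m\in[0,p]$, this is largest at one of the two endpoints. It is therefore at most
\[
\Bigl(32e^2k\,\max\{p,\ n/\sqrt p\,\}\Bigr)^p .
\]
There are at most $p\le2^p$ values of $m$, and $p=2j$. Hence
\[
r_j^{1/(2j)}\le64e^2k\,\max\{p,\ n/\sqrt p\,\}\le128e^2k\,\max\{j,\ n/\sqrt j\,\}.
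\]
Since $128e^2<1000$, the theorem follows.
\end{proof}

\end{document}
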